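# Tail asymptotics for Letac's recursion with arbitrary additive terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collamore and Vidyashankar studied the solution of $V\overset{d}{=}A\max(D,V)+B$. They gave a regenerative formula for $\lim u^{\xi}P(V>u)$, where $EA^\xi=1$, assuming that $A$ has an absolutely continuous component and that $B$ and $AD$ have finite $\xi$-th moments. We remove these assumptions. Under a one-sided moment condition their formula remains valid, and an $L\log L$-type condition decides whether an unbounded solution has a Pareto tail. We also find the tail when the moment conditions fail, with no regularity assumption on the additive terms. In particular, if $A$ has a finite moment of some order above $\xi$, we determine the right tail of the perpetuity $V\overset d=AV+B$ for every $B$ with $E\log^+|B|<\infty$.

## 1. Introduction and results

Let $(A,B,Q)$ take values in $(0,\infty)\times\mathbb R\times[-\infty,\infty)$, with arbitrary dependence, and put
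$$f(v)=\max(Av+B,\,Q).$$
Taking $Q=AD+B$ gives Letac's Model E. The choices $Q=-\infty$, $Q=0$ and $B=0$ give the affine, ruin and extremal recursions. Throughout we assume
$$EA^\xi=1\ \text{ for some }\xi>0,\qquad \log A\text{ is nonarithmetic},\qquad E\log^+|f(0)|<\infty. \tag{1}$$

Let $f_n$ be i.i.d. copies of $f$, and let $\Pi_n=A_1\cdots A_n$, $\Pi_0=1$. Since $E\log A<0$ and $f$ is $A$-Lipschitz, $f_1\circ\dots\circ f_n(v)$ converges a.s. to a limit independent of $v$. Its law $\pi$ is the unique solution of $V\overset d=f(V)$. We always take $V\sim\pi$ independent of $f$. By continuity and monotonicity, $V$ is bounded above if and only if $f(x)\le x$ a.s. for some real $x$.

Write $x_+^\xi=(x^+)^\xi$ and
$$T(u)=P(V>u),\qquad R=\max(B,Q,0),\qquad m=E[A^\xi\log A]\in(0,\infty],$$
$$G(t)=\sum_{n\ge0}P(t\Pi_n>1),\qquad \Theta=f(V)_+^\xi-(AV)_+^\xi .$$

### Previous results

* **Finite moments.** Suppose $m<\infty$ and $E|B|^\xi+E|AD|^\xi<\infty$. Goldie [9], extending Kesten [11], proved that $u^\xi T(u)\to E\Theta/(\xi m)$. Collamore and Vidyashankar [3, Theorem 2.1] expressed the limit through a regeneration cycle when $A$ has an absolutely continuous component. Buraczewski and Damek [2] showed that the limit is positive exactly when $V$ is unbounded above, correcting the positivity condition of [3]. The more general maps in [1] are also treated under a two-sided $\xi$-th moment condition.
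* **Heavy additive terms.** The known asymptotics assume a regular tail. Grincevičius and Grey [10] treat regular variation of index $-\alpha$ with $EA^\alpha<1$. Dyszewski [7] and Korshunov [13] assume subexponentiality on the logarithmic scale. Damek and Kołodziejek [4, 5] treat regular variation of the critical index $-\xi$. For the affine recursion they also need a mixed moment of $A$ and $B^+$, and all moments of $B^-$ of order below $\xi$.
* **Infinite $m$.** Kevei [12] treats the affine and extremal recursions when a strong renewal theorem holds and the additive term has a finite absolute moment of order above $\xi$.

### New results

Let $V_0\sim\nu$ and $V_n=f_n(V_{n-1})$. Call $(\nu,\tau)$ a *cycle* if $\tau\ge1$ is a possibly randomized stopping time with $E\tau<\infty$, $V_\tau\sim\nu$ and $\int v_+^\xi\,d\nu<\infty$. The regeneration cycles of [3] are examples. Cycles always exist: by Kac's lemma we may take $\pi$ conditioned on a half-line $(-\infty,x]$ of positive mass, together with the return time to that half-line. Let $P_\xi$ be the law under which each $f_n$ is tilted by the density $A_n^\xi$.

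Consider three conditions:

* **(P)** $T(u)\sim C_*u^{-\xi}$ for some $0<C_*<\infty$;
* **(M)** $ER^\xi<\infty$;
* **(L)** $E[A^\xi\log(1+A+B^-)]<\infty$.

**Theorem 1.**

(i) *Assume (M). Then $\Theta$ is integrable. For every cycle, $Z=\lim V_n^+/\Pi_n$ exists $P_\xi$-a.s. on $\{\tau=\infty\}$, and, with $1/\infty=0$,*
$$\lim_{u\to\infty}u^\xi T(u)=\frac{E\Theta}{\xi m}=\frac{E_\xi[Z^\xi;\tau=\infty]}{\xi m\,E\tau}.$$

(ii) *If $V$ is unbounded above, then any two of (P), (M), (L) imply the third.*

Here $Z$ is the variable $Z^{(p)}-Z^{(c)}$ of [3]. Thus their formula needs neither absolute continuity nor the moment assumptions on negative parts. By the inequality $xy\le x\log^+x+e^y$, condition (L) holds whenever $m<\infty$ and $B^-$ has a finite moment of any positive order.

The main theorem describes the tail when (M) or (L) fails. It uses a function $h$, defined in either of two situations.

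* **(I)** Condition (L) holds. Put $h(v)=v_+^\xi$.
* **(II)** $EA^s<\infty$ for some $s>\xi$. By Lemma 1 below, there is $v_0\ge1$ such that for $v\ge v_0$ the equation
$$E[A^{\xi(v)};\,Av+B>0]=1$$
has a unique root $\xi(v)\ge\xi$. Put $\xi(v)=\xi(v_0)$ on $[1,v_0]$. Let $h(v)=\exp\int_1^v\xi(t)\,dt/t$ for $v\ge1$, and $h(v)=v_+^\xi$ for $v\le1$.

Write $h(v)=v_+^\xi\lambda(v)$, with $\lambda=1$ on $(-\infty,1]$. We write $F_1\approx F_2$ if, for every $c\in(1,2]$,
$$\limsup_{u\to\infty}\frac{F_1(cu)}{F_2(u)}\le1\qquad\text{and}\qquad\limsup_{u\to\infty}\frac{F_2(cu)}{F_1(u)}\le1 .$$
This is asymptotic equivalence up to an arbitrarily small dilation. It implies $F_1\sim F_2$ if either function is regularly varying.

**Theorem 2.** *Let $V$ be unbounded above, and assume (I) or (II).*

(a) *If $Eh(R)<\infty$, then*
$$\lim_{u\to\infty}h(u)T(u)=\frac1{\xi m}\int\big(Eh(f(v))-h(v)\big)\,\pi(dv)\in(0,\infty).$$

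(b) *If $Eh(R)=\infty$ and $E\log^+B^-<\infty$, then*
$$T(u)\approx H(u):=\frac{E[G(R/u)\,\lambda(R\wedge u)]}{\lambda(u)}.$$

In case (I), $H(u)=\sum_{n\ge0}P(\Pi_nR_{n+1}>u)$. No regularity of the law of $R$ is required. For the affine recursion, $E\log^+B^-<\infty$ is already part of (1), so under (II) the theorem covers every admissible $B$.

The last theorem allows $m=\infty$.

**Theorem 3.** *Let $V$ be unbounded above. Suppose that $G$ is regularly varying at $0$ with index $\xi$, and that $E(B^-)^s<\infty$ for some $s>\xi$. Then*
$$T(u)\approx EG(R/u)+\kappa\,G(1/u),$$
*where $\kappa=E\Theta-ER^\xi$ if (M) holds, and $\kappa=0$ otherwise. Under (M), $E\Theta>0$.*

The strong renewal theorem assumed in [12] implies the hypothesis on $G$. Under (M), Theorem 3 shows that Kevei's asymptotics $T(u)\sim E\Theta\cdot G(1/u)$ hold if and only if $EG(R/u)\sim ER^\xi\cdot G(1/u)$. It also gives the tail when they fail.

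**Scope and credit.** As in [3], we take $A>0$; the papers [5, 12] allow more general multipliers. We do not determine the exact order of $T$ outside the hypotheses of Theorems 2 and 3. We use Goldie's comparison of $f(V)$ with $AV$, with smooth test functions as in [5]. The idea of a state-dependent exponent comes from Denisov, Korshunov and Wachtel [6], who study asymptotically homogeneous chains on $\mathbb Z_+$ whose jumps have a light-tailed majorant.

## 2. Preliminaries

The letter $C$ denotes finite constants independent of the variables $u,v,t,r,K,\varepsilon$. We have
$$Av-B^-\le f(v)\le Av^++R,\qquad |f(v)^+-R|\le A|v|. \tag{2}$$
So $V^+$ is stochastically dominated by $\sum_n\Pi_nR_{n+1}$. Since $EA^s<1$ for $0<s<\xi$, Minkowski's inequality or subadditivity gives
$$\text{(M)}\ \Longrightarrow\ EV_+^s<\infty\quad(0<s<\xi). \tag{3}$$

Fix $c\in(1,2]$ and a nondecreasing $C^1$ function $\phi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[c,\infty)$. Put $g(t)=\sum_{n\ge0}E\phi(t\Pi_n)$. Then
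$$g(t)-Eg(At)=\phi(t),\qquad G(t/c)\le g(t)\le G(t),\qquad T(cu)\le E\phi(V/u)\le T(u). \tag{4}$$

Let $U=\sum_nP(\log\Pi_n\in\cdot)$. Both $U(dy)$ and $e^{\xi y}U(dy)$ are renewal measures of transient random walks, and the second walk has mean $m$. Both measures are therefore uniformly bounded on unit intervals, so $U([y,y+1])\le C\min(1,e^{-\xi y})$. For $t>0$ this gives
$$G(t)\le C\log(1+t^\xi),\qquad 0\le tg'(t)\le C\min(t^\xi,1). \tag{5}$$
The key renewal theorem on the line [8, XI.9], applied to $e^{\xi y}U(dy)$, gives as $t\downarrow0$
$$t^{-\xi}G(t)\to\frac1{\xi m},\qquad t^{-\xi}g(t)\to a:=\frac1m\int_1^\infty\frac{\phi(x)}{x^{\xi+1}}dx\in\Big[\frac{c^{-\xi}}{\xi m},\frac1{\xi m}\Big]. \tag{6}$$

Since $P(A>1)>0$, the function $G$ is positive on $(0,\infty)$. The bound
$$G(xt)\le Cx^sG(t)\qquad(x\ge1,\ t>0) \tag{7}$$
holds with $s=\xi$ if $m<\infty$. It holds with any $s>\xi$ if $G$ is regularly varying at $0$ with index $\xi$. Indeed, for $xt\le1$ use (6) or Potter's bounds. For $t\ge1$ use $G(xt)-G(t)\le C(1+\log x)$. The remaining case is a combination of these two.

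If $X\overset d=X'$ are real random variables, then $E(X'-X)^+=E(X'-X)^-$. To see this, truncate both at $\pm n$ and use monotone convergence.

Now let $\Psi$ be bounded on $(-\infty,u]$ for some $u>0$, and nondecreasing on $[u,\infty)$ with $v\Psi'(v)$ bounded there. By (2), $(\Psi(f(V))-\Psi(V))^+$ is at most a constant times $1+\log(1+A+R)$. The difference is therefore integrable, and
$$\int\big(E\Psi(f(v))-\Psi(v)\big)\pi(dv)=0. \tag{8}$$
Taking $\Psi=g(\cdot/u)$ and using (4), we obtain
$$E\phi(V/u)=\int J_u\,d\pi,\qquad J_u(v)=E\big[g(f(v)/u)-g(Av/u)\big]. \tag{9}$$

## 3. Scales and positivity

A *scale* is a function $h(v)=v_+^\xi\lambda(v)$ with $\lambda(v)=\exp\int_1^{v\vee1}\theta(t)\,dt/t$, where $\theta:[1,\infty)\to[0,\infty)$ is nonincreasing and tends to $0$. Then $\lambda$ is nondecreasing and slowly varying. Moreover $h(xy)\le h(x)h(y)$ for $x,y>0$, and $0\le vh'(v)\le Ch(v)$ a.e.

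For a function $\psi$ on $(0,\infty)$ and $K\ge0$, put
$$\|\psi\|_K=\sum_{j\in\mathbb Z}\sup\{|\psi(v)|:\ v>K,\ e^j<v\le e^{j+1}\},\qquad\sup\emptyset=0.$$
If $\|\psi\|_1<\infty$, then $\|\psi\|_K\to0$ as $K\to\infty$.

Let $Y=B^-/A$. For $v>0$ we have $Av+B>0$ if and only if $v>Y$. Define
$$N(v)=Av\,\mathbf 1_{\{v>Y\}},\qquad\delta(v)=\frac{Eh(N(v))}{h(v)}-1 .$$
Call the scale *adapted* if $Eh(A)<\infty$ and $\|\delta\|_1<\infty$.

**Lemma 1.** *The scale $v_+^\xi$ is adapted if $E[A^\xi\log^+Y]<\infty$. In both cases (I) and (II), $h$ is a well-defined adapted scale and $E[h(A)\log^+A]<\infty$.*

*Proof.* For $h=v_+^\xi$ we have $-\delta(v)=E[A^\xi;Y\ge v]$, so $\|\delta\|_1\le E[A^\xi(1+\log^+Y)]$. This is finite under (L), because $A^\xi\log^+(1/A)$ is bounded.

In case (II), fix $s_1\in(\xi,s)$ and let $\Lambda_v(x)=E[A^x;Y<v]$. This is convex in $x$ and nondecreasing in $v$. As $v\to\infty$,
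$$\Lambda_v(\xi)\uparrow1,\qquad\Lambda_v'(\xi)\to m,\qquad\Lambda_v(s_1)\uparrow EA^{s_1}>1 .$$
Choose $v_0\ge1$ such that $\Lambda'_v(\xi)\ge m/2$ and $\Lambda_v(s_1)>1$ for $v\ge v_0$. Then there is a unique root $\xi(v)\ge\xi$, and $\xi(v)<s_1$. The function $\theta(v)=\xi(v)-\xi$ is nonincreasing and at most $2(1-\Lambda_v(\xi))/m$, which tends to $0$. So $h$ is a scale, and $h(A)\le(A\vee1)^{s_1}$ gives the moment assertions.

Extend $\theta$ by $0$ to $(0,1)$. Its total variation is at most $2\theta(1)$. With $X=\log A$ and $v\ge v_0$,
$$\delta(v)=E\Big[A^\xi\Big(e^{\int_0^X\theta(ve^y)dy}-e^{X\theta(v)}\Big);\,Y<v\Big].$$
Both exponentials are at most $(A\vee1)^{s_1-\xi}$. Their exponents differ by at most $|X|$ times the variation of $\theta$ on $[ve^{-|X|},ve^{|X|}]$. Each point lies in at most $2|X|+2$ of the intervals $[e^{j-|X|},e^{j+1+|X|}]$. Hence
$$\|\delta\|_{v_0}\le CE[A^\xi(A\vee1)^{s_1-\xi}(1+X^2)]<\infty.$$
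Finally, $|\delta|\le1+Eh(A)$ everywhere. ∎

Put $b=\max(R,B^-)$ and
$$\Delta(v)=\mathbf 1_{\{Y<v\le2Y\}}+\frac b{Av}\mathbf 1_{\{Av>2b\}},\qquad\bar\Delta(v)=E[h(A)\Delta(v)].$$
Summing a geometric series shows that $\|\Delta\|_0$ is bounded by an absolute constant. Thus $\|\bar\Delta\|_0\le CEh(A)$.

**Lemma 2.** *Let $h$ be a scale and $1\le u\le\infty$. Let $\Gamma\ge0$ be nondecreasing and zero on $(-\infty,0]$, with $\Gamma(3v)\le C\Gamma(v)$. Suppose that $|\Psi|\le C\Gamma$, and that $\Psi$ is locally Lipschitz on $(0,\infty)$ with $|v\Psi'(v)|\le Ch(v\wedge u)$ a.e. Then for $v>0$,*
$$|\Psi(f(v))-\Psi(N(v))|\le C\Big[\Gamma(R)+\Gamma(Av)\mathbf 1_{\{Y<v\le2Y\}}+h(Av\wedge u)\frac b{Av}\mathbf 1_{\{Av>2b\}}\Big].$$

*Proof.* If $Av\le2R$, both arguments are at most $3R$. If $v\le Y$, then $N(v)=0$ and $f(v)\le R$. In both cases the first term suffices.

Otherwise $N(v)=Av$, $f(v)\le2Av$ and $|f(v)-Av|\le b$. If $v\le2Y$, the second term suffices. If $v>2Y$, then $Av>2b$, and we apply the derivative bound on $[Av/2,3Av/2]$. ∎

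**Lemma 3.** *Let $h$ be adapted, $Eh(R)<\infty$, and $hT$ bounded. Then $d(v):=Eh(f(v))-h(v)$ is $\pi$-integrable. If $V$ is unbounded above, then $\int d\,d\pi>0$.*

*Proof.* By (2), $d$ is bounded on $(-\infty,1]$. Lemma 2 with $\Psi=\Gamma=h$ and $u=\infty$ gives $|d|\le C+h|\delta|+Ch\bar\Delta$ on $(0,\infty)$. So $\|d/h\|_1<\infty$. The integrals of $h$ with respect to $\pi$ over $(e^j,e^{j+1}]$ are uniformly bounded, and therefore $d$ is integrable.

Suppose $\int d\,d\pi\le0$. Put $w=h(u)$ and subtract the stationarity identity for the bounded function $h\wedge w$. This gives
$$0\ge\int\big(E(h(f(v))-w)^+-(h(v)-w)^+\big)d\pi\ge\int_{v>u}\big(d(v)+E(w-h(f(v)))^+\big)d\pi .$$

Choose $\beta>1$ with $P(A<\beta^{-2})>0$. For large $u$, the event $\{\beta uA+R\le u/\beta\}$ has probability bounded away from $0$. On this event, $h(f(v))\le\beta^{-\xi}w$ for all $v\le\beta u$. Hence the bounded function $\sigma(u)=h(u)\pi((u,\beta u])$ satisfies
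$$\sigma(u)\le C\int_{v>u}|d|\,d\pi\le C\|d/h\|_u\,\sup_{t\ge u}\sigma(t).$$
For the last inequality, cover each $(e^j,e^{j+1}]\cap(u,\infty)$ by a bounded number of intervals $(t,\beta t]$ with $t\ge u$.

For large $u$ it follows that $\sup_{t\ge u}\sigma(t)\le\frac12\sup_{t\ge u}\sigma(t)$. So $\sigma$ vanishes eventually, and $V$ is bounded above. ∎

## 4. Proof of Theorem 1

Let $W=V_+^\xi$ and $\Theta_w=f(V)_+^\xi\wedge w-(A^\xi W)\wedge w$. Then $\Theta_w^\pm\uparrow\Theta^\pm$ as $w\uparrow\infty$. Stationarity, Jensen's inequality and $EA^\xi=1$ give
$$0\le E\Theta_w=E[W\wedge w]-E[(A^\xi W)\wedge w]=E\Big[A^\xi\int_{w/A^\xi}^wP(W>t)\,dt\Big]. \tag{10}$$

**(i)** By (2), $\Theta\le R^\xi$ if $\xi\le1$, and $\Theta\le C(R^\xi+RA^{\xi-1}V_+^{\xi-1})$ if $\xi>1$. Independence, Hölder's inequality and (3) give $E\Theta^+<\infty$. Then (10) gives $E\Theta^-\le E\Theta^+<\infty$.

By (5), $u^\xi|g(x/u)-g(y/u)|\le C|x_+^\xi-y_+^\xi|$. Dominated convergence in (9), with (6), yields $u^\xi E\phi(V/u)\to aE\Theta$. Using (4) and letting $c\downarrow1$, we get $u^\xi T(u)\to E\Theta/(\xi m)$.

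For a cycle, the finite measure $E\sum_{n<\tau}\mathbf 1_{\{V_n\in\cdot\}}$ is invariant, because $V_\tau\overset d=V_0$. It therefore equals $E\tau\cdot\pi$. Let $W_n=(V_n^+/\Pi_n)^\xi$, so that
$$\Pi_{n+1}^\xi(W_{n+1}-W_n)=f_{n+1}(V_n)_+^\xi-(A_{n+1}V_n)_+^\xi.$$
Changing measure term by term gives
$$E_\xi\sum_{n<\tau}|W_{n+1}-W_n|=E\tau\,E|\Theta|<\infty,\qquad E_\xi\sum_{n<\tau}(W_{n+1}-W_n)=E\tau\,E\Theta .$$
The first identity shows that $Z$ exists on $\{\tau=\infty\}$. The second sum telescopes, and $E_\xi[W_\tau;\tau<\infty]=E(V_\tau)_+^\xi=E_\xi W_0<\infty$. Thus $E_\xi[Z^\xi;\tau=\infty]=E\tau\,E\Theta$.

**(ii)** *(M) and (L) imply (P).* By (i), $u^\xi T(u)$ is bounded. Lemmas 1 and 3 with $h=v_+^\xi$ give $E\Theta>0$. Also $m<\infty$, so the limit in (i) is positive.

*(M) and (P) imply (L).* By (i), $m<\infty$. On $\{0<V\le Y\}$ we have $f(V)\le R$, so
$$E[A^\xi V^\xi;\,0<V\le Y]\le E\Theta^-+ER^\xi<\infty.$$
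By (P), $E[V^\xi;0<V\le y]\sim\xi C_*\log y$. Independence now gives $E[A^\xi\log^+Y]<\infty$. Since $B^-=AY$ and $m<\infty$, condition (L) follows.

*(L) and (P) imply (M).* By (2), $\Theta^-\le C(AV)^\xi\min(1,Y/V)$ on $\{V>0\}$, and $\Theta^-=0$ elsewhere. Summing over the intervals $(e^j,e^{j+1}]$ and using (P), we get
$$E\Theta^-\le CE[A^\xi(1+\log^+Y)]<\infty.$$
Since $P(W>t)\le C/t$, identity (10) gives $E\Theta_w\le CE[A^\xi|\log A|]$ for all $w$. Hence $E\Theta^+<\infty$, and so $Ef(v)_+^\xi<\infty$ for some $v$. Finally, $R\le f(v)^++A|v|$. ∎

## 5. Proof of Theorem 2

Here $m<\infty$, and Lemma 1 applies. We construct a test function $\Psi_u$ whose drift at large $v$ is approximately $-h(u)\phi(v/u)$, and insert it in (8). The error is a small multiple of a supremum of the unknown tail and can be absorbed.

For $u\ge1$ put
$$\Gamma_u(v)=u^\xi G(v/u)\lambda(v\wedge u),\qquad\widehat H(u)=h(u)H(u)=E\Gamma_u(R),\qquad\widehat T(u)=h(u)T(u),$$
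where $H$ is defined by the formula in (b) in both cases. The function $\Gamma_u$ is nondecreasing, and $H$ is finite and nonincreasing. By (5)–(7),
$$C^{-1}h(v\wedge u)\le\Gamma_u(v)\le Ch(v),\qquad\Gamma_u(3v)\le C\Gamma_u(v),\qquad\Gamma_t\le C\Gamma_u\quad(1\le t\le u). \tag{11}$$
So $\widehat H$ is bounded in case (a) and tends to infinity in case (b).

In case (a), set $\alpha=1/2$ and $\omega_u(v)=1+\log(v/u)$. In case (b), set $\alpha=1$ and $\omega_u=1$. Define
$$w(u,t)=\min\{1,h(u)/h(t)\}^\alpha,\qquad S(u)=\sup_{t>0}w(u,t)h(t)T(t).$$
Then $S(u)<\infty$, by (3) in case (a) and trivially in case (b). Moreover,
$$\int_{(K,u]}|\psi|h\,d\pi\le C\|\psi\|_KS(u),\qquad h(u)\int_{v>u}\omega_u\,d\pi\le CS(u). \tag{12}$$
The first bound follows from $\int_{(e^j,e^{j+1}]}h\,d\pi\le h(e)h(e^j)T(e^j)$. The second is immediate in case (b). In case (a) it follows from $h(u)T(t)\le S(u)(u/t)^{\xi/2}$ for $t\ge u$.

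We also need
$$\sup_{v>u}\frac{E[G(Av/u);\,v\le2Y]}{\omega_u(v)}\longrightarrow0\qquad(u\to\infty). \tag{13}$$
By (5), the ratio is at most $CE[1+\log^+A;\,2Y>u]$ in case (a). In case (b) it is at most $EG(2B^-/u)$. Both bounds tend to $0$ by dominated convergence.

### Step 1. The test function

We first modify $g$ so that it is an exact power near $0$. Let
$$k(t)=g(t)-at_+^\xi,\qquad\eta(x)=\sup_{0<t\le x}t^{-\xi}|k(t)|.$$
The function $\eta$ is bounded, and $\eta(0+)=0$. Fix a $C^1$ function $\chi$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $0<r\le1/2$ let
$$g_r(t)=g(t)-\chi(t/r)k(t),\qquad\Psi_u(v)=u^\xi g_r(v/u)\lambda(v\wedge u).$$
Then $|g_r(t)-g(t)|\le\eta(2r)\min(t_+^\xi,1)$. Uniformly in $r$, we have $0\le g_r\le CG$ and
$$0\le\Psi_u\le C\Gamma_u,\qquad|v\Psi_u'(v)|\le Ch(v\wedge u),\qquad\Psi_u=ah\ \text{ on }(-\infty,ru]. \tag{14}$$

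Since $k(t)-Ek(At)=\phi(t)$ and $\chi(t/r)\phi(t)=0$,
$$\rho_r(t):=g_r(t)-Eg_r(At)-\phi(t)=E\big[(\chi(At/r)-\chi(t/r))\,k(At)\big].$$
The integrand vanishes unless $\min(t,At)<2r$ and $\max(t,At)>r$. These inequalities force $At\le2r(A\vee1)$, and they confine $\log t$ to an interval of length $|\log A|+\log2$. Hence, for every $u$,
$$\sup|\rho_r|+\big\|(\cdot/u)^{-\xi}\rho_r(\cdot/u)\big\|_0\le\varepsilon_r:=2\eta(2r)+E\big[A^\xi(|\log A|+3)\,\eta(2r(A\vee1))\big]. \tag{15}$$
By dominated convergence, $\varepsilon_r\to0$ as $r\to0$.

### Step 2. The main estimate

Let $d_u(v)=E\Psi_u(f(v))-\Psi_u(v)$.

**Claim.** *Given $\varepsilon>0$, for all sufficiently small $r$ and sufficiently large $K\ge1$, and then for all sufficiently large $u$,*
$$\Big|h(u)E\phi(V/u)-\int_{v\le K}d_u\,d\pi\Big|\le\varepsilon\big(S(u)+\widehat H(u)\big). \tag{16}$$

For $v>0$ we have $d_u(v)+h(u)\phi(v/u)=e_1(v)+e_2(v)+e_3(v)$, where
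$$\begin{aligned}
e_1(v)&=-u^\xi\lambda(v\wedge u)\rho_r(v/u),\\
e_2(v)&=u^\xi E\big[g_r(Av/u)\{\lambda(Av\wedge u)\mathbf 1_{\{v>Y\}}-\lambda(v\wedge u)\}\big],\\
e_3(v)&=E\big[\Psi_u(f(v))-\Psi_u(N(v))\big].
\end{aligned}$$
By (8), $\int d_u\,d\pi=0$. So for $u\ge K$, the left side of (16) is at most $\sum_i\int_{v>K}|e_i|\,d\pi$. Below, $o(1)$ refers to $u\to\infty$ with $r$ and $K$ fixed.

*The term $e_1$.* By (12) and (15), $\int_{v>K}|e_1|\,d\pi\le C\varepsilon_rS(u)$.

*The term $e_2$.* For $v\le u$, compare
$$\frac{e_2(v)}{h(v)}=E\Big[A^\xi\,\frac{g_r(Av/u)}{(Av/u)^\xi}\Big\{\frac{\lambda(Av\wedge u)}{\lambda(v)}\mathbf 1_{\{v>Y\}}-1\Big\}\Big]$$
with
$$a\delta(v)=E\Big[A^\xi a\Big\{\frac{\lambda(Av)}{\lambda(v)}\mathbf 1_{\{v>Y\}}-1\Big\}\Big].$$
The integrands agree on $\{Av\le ru\}$. Note that $\lambda(Av\wedge u)$ lies between $\lambda(v)$ and $\lambda(Av)$. Therefore, on $\{Av>ru\}$, both integrands are at most $CA^\xi\zeta(ru/A)$ in absolute value, where
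$$\zeta(x)=\mathbf 1_{\{x\le Y\}}+\sup_{y\ge x}|\lambda(Ay)/\lambda(y)-1|.$$
We have $\zeta\le2\lambda(A)$, and $\zeta(x)\to0$ a.s. as $x\to\infty$. The interval $(ru/A,u]$ meets at most $2+\log^+(A/r)$ of the intervals $(e^j,e^{j+1}]$. Thus
$$\big\|(e_2/h-a\delta)\mathbf 1_{(0,u]}\big\|_0\le CE\big[A^\xi\zeta(ru/A)(2+\log^+(A/r))\big]=o(1),$$
by dominated convergence and $E[h(A)\log^+A]<\infty$.

For $v>u$, (13) and the slow variation of $\lambda$ give, uniformly in $v$,
$$\frac{|e_2(v)|}{h(u)}\le CE[G(Av/u);v\le Y]+C\sup_{0<t\le1}t^\xi\Big(1-\frac{\lambda(tu)}{\lambda(u)}\Big)\le o(1)\,\omega_u(v).$$
By (12), $\int_{v>K}|e_2|\,d\pi\le C(\|\delta\|_K+o(1))S(u)$.

*The term $e_3$.* Apply Lemma 2, using (11) and (14). For $v\le u$ it gives
$$|e_3(v)|\le C\widehat H(u)+Ch(v)\bar\Delta(v).$$
For $v>u$ it gives
$$|e_3(v)|\le C\widehat H(u)+Ch(u)\Big(E[G(Av/u);v\le2Y]+E\min\Big\{1,\frac b{Au}\Big\}\Big).$$
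By (12) and (13),
$$\int_{v>K}|e_3|\,d\pi\le CT(K)\widehat H(u)+C(\|\bar\Delta\|_K+o(1))S(u).$$

The quantities $\varepsilon_r$, $\|\delta\|_K$, $\|\bar\Delta\|_K$ and $T(K)$ tend to $0$ as $r\to0$ and $K\to\infty$. This proves the claim.

### Step 3. An a priori bound

For $v\le K$ we have $f(v)\le2\max(AK,R)$. So (11) and (14) give
$$|d_u(v)|\le C\widehat H(u)+Ch(K)\qquad(v\le K). \tag{17}$$
Apply (16) with $\varepsilon=1/(2h(2))$ and one fixed admissible choice of $r$ and $K$. Since $\widehat T(2t)\le h(2)h(t)E\phi(V/t)$, there is $t_0\ge1$ such that
$$\widehat T(2t)\le C(1+\widehat H(t))+\tfrac12S(t)\qquad(t\ge t_0).$$

Multiply this inequality by $w(u,2t)\le w(u,t)$. From $w(u,t)w(t,x)\le w(u,x)$ we get $w(u,t)S(t)\le S(u)$.

We also have $w(u,t)\widehat H(t)\le C(1+\widehat H(u))$. In case (a) this holds because $\widehat H$ is bounded. In case (b) it follows from (11) for $t\le u$, and from the monotonicity of $H$ for $t\ge u$.

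Taking the supremum over $t$ gives $S(u)\le h(2t_0)+C(1+\widehat H(u))+\frac12S(u)$. Since $S(u)$ is finite,
$$S(u)\le C(1+\widehat H(u)). \tag{18}$$

### Step 4. Case (a)

By (18), $S$ and $hT$ are bounded. Lemma 3 shows that $d$ is integrable and $\int d\,d\pi>0$. By (11), (14) and (17), $d_u\to ad$ pointwise and boundedly on $(-\infty,K]$.

In (16), let $u\to\infty$, then $K\to\infty$, and then $\varepsilon\to0$. This gives $h(u)E\phi(V/u)\to a\int d\,d\pi$. Now use (4) and the regular variation of $h$, and let $c\downarrow1$.

### Step 5. Case (b)

Let $0<\varepsilon<1/2$. Choose $r$ and $K$ as in the claim, and such that also $\eta(2r)\le\varepsilon$ and $P(|V|>K)\le\varepsilon$.

For $|v|\le K$ we have $|f(v)^+-R|\le AK$. On $\{AK\le\varepsilon R\}$, (11) and (14) give
$$|\Psi_u(f(v))-\Psi_u(R)|\le C\varepsilon\Gamma_u(R).$$
On the complement, both $\Psi_u(f(v))$ and $\Psi_u(R)$ are at most $Ch(2AK/\varepsilon)$, which is integrable. Hence, uniformly in $|v|\le K$ as $u\to\infty$,
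$$|d_u(v)-E\Psi_u(R)|\le C\varepsilon\widehat H(u)+O(1).$$
For $v<-K$ we have $f(v)\le R$, so $0\le d_u(v)\le C\widehat H(u)$. Replacing $g_r$ by $g$ changes $E\Psi_u(R)$ by at most $C\varepsilon\widehat H(u)$.

Insert these estimates and (18) into (16). Since $\widehat H(u)\to\infty$ and $\varepsilon$ is arbitrary,
$$E\phi(V/u)=\frac{E[g(R/u)\lambda(R\wedge u)]}{\lambda(u)}+o(H(u)).$$
The ratio $\lambda(R\wedge u)/\lambda(u)$ is nonincreasing in $u$. By (4), the main term therefore lies between $H(cu)$ and $H(u)$. Also $H(u)\le CH(cu)$ by (11). Together with $T(cu)\le E\phi(V/u)\le T(u)$, this proves $T\approx H$. ∎

## 6. Proof of Theorem 3

Put
$$F(u)=EG(R/u)+G(1/u),\qquad H_*(u)=EG(R/u)+\kappa G(1/u).$$
By (7) and $E(B^-)^s<\infty$, we have $EG(b/u)\le CF(u)$.

Let $\gamma(t)=P(t\sup_{n\ge0}\Pi_n>1)$. Then $\gamma\le G$ and $E\gamma(At)\le\gamma(t)$. Stopping at the first $n$ with $t\Pi_n>1$ gives, for $x,t>0$,
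$$G(xt)\ge G(x)\gamma(t),\qquad\gamma(xt)\ge\gamma(x)\gamma(t),\qquad tg'(t)\le C\gamma(t). \tag{19}$$
The last bound uses the boundedness of $U$ on unit intervals. Since $\gamma(1/2)>0$, we also have $\gamma(2t)\le C\gamma(t)$.

**Uniform integrability.** By (2), $|f(v)^+-Av^+|\le b$. For $z\ge2$, use (7) on $\{Av^+\le zb\}$ and (19) on its complement. This gives
$$|J_u(v)|\le Cz^sF(u)+Cz^{-1}\gamma(v^+/u).$$
Take $z=2+(\gamma(v^+/u)/F(u))^{1/(s+1)}$. With $p=s/(s+1)<1$ we obtain
$$|J_u(v)|\le CF(u)+CF(u)^{1-p}\gamma(v^+/u)^p. \tag{20}$$

Let $\Sigma(u)=\sup_{t>0}T(t)\gamma(t/u)\le1$. Since $\gamma$ is nondecreasing and left-continuous, $P(\gamma(V^+/u)>x)\le\Sigma(u)/x$. Hence
$$E\gamma(V^+/u)^q\le\frac{\Sigma(u)^q}{1-q}\qquad(0<q<1).$$
By (4), (9) and (20),
$$T(2t)\le CF(t)+CF(t)^{1-p}\Sigma(t)^p\qquad(t>0).$$
Multiply by $\gamma(2t/u)\le C\gamma(t/u)$. By (19), $F(t)\gamma(t/u)\le F(u)$ and $\Sigma(t)\gamma(t/u)\le\Sigma(u)$. Taking the supremum over $t$ gives $\Sigma\le CF+CF^{1-p}\Sigma^p$, and so $\Sigma\le CF$.

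By (20), the functions $J_u/F(u)$ are now bounded in $L^{q}(\pi)$ for $1<q<1/p$. They are therefore uniformly integrable.

**Pointwise limits.** We have $g(t)=\int G(t/x)\phi'(x)\,dx$. Hence $g(y/u)/G(1/u)\to a_0y_+^\xi$ for every $y$, where $a_0=\int x^{-\xi}\phi'(x)\,dx\in[c^{-\xi},1]$.

Fix $v$ and let
$$I_u=g(f(v)/u)-g(Av/u)-g(R/u).$$
For $0<\varepsilon<1/2$, split according to whether $A|v|\le\varepsilon R$. By (2), (7) and (19),
$$|I_u|\le C\varepsilon G(R/u)+C_{\varepsilon,v}G(A/u). \tag{21}$$
The variables $G(A/u)/G(1/u)$ converge to $A^\xi$ and have means at most $1=EA^\xi$. By Fatou's and Scheffé's lemmas, they converge in $L^1$.

If (M) fails, Fatou's lemma gives $G(1/u)=o(F(u))$. Then (21) gives $EI_u=o(F(u))$.

If (M) holds, put $I=f(v)_+^\xi-(Av)_+^\xi-R^\xi$. With $C$ as in (21), the variables
$$\Big(\Big|\frac{I_u}{G(1/u)}-a_0I\Big|-C\varepsilon\frac{G(R/u)}{G(1/u)}\Big)^+$$
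tend to $0$ and are dominated by an $L^1$-convergent family. Their means therefore tend to $0$. As $\varepsilon$ is arbitrary, $EI_u=a_0G(1/u)EI+o(F(u))$. By Theorem 1(i), $EI$ is a $\pi$-integrable function of $v$ with integral $\kappa$.

In both cases, (9) and uniform integrability yield
$$E\phi(V/u)=Eg(R/u)+\kappa g(1/u)+o(F(u)). \tag{22}$$

**Conclusion.** If (M) fails, then $H_*\sim F$, and the main term of (22) lies between $H_*(cu)$ and $H_*(u)$.

Suppose (M) holds. Since $E[A^\xi Y^\xi]=E(B^-)^\xi<\infty$, the scale $v_+^\xi$ is adapted. Theorem 1(i) and Lemma 3 give $ER^\xi+\kappa=E\Theta>0$. By Fatou's lemma, $\liminf EG(R/u)/G(1/u)\ge ER^\xi$. Thus $H_*\ge C^{-1}F$ for large $u$.

Now apply Fatou's lemma to the nonnegative variables $G(R/u)-g(R/u)$ and $g(R/u)-G(R/(cu))$, divided by $G(1/u)$. Since $ER^\xi+\kappa>0$, this gives
$$H_*(cu)-o(F(u))\le Eg(R/u)+\kappa g(1/u)\le H_*(u)+o(F(u)).$$

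In either case, (4), (22) and $F(u)\le CF(cu)$ prove $T\approx H_*$. ∎

## 7. Examples

**1. Critical additive terms without regular variation.** Assume (L) and $E\log^+B^-<\infty$. Suppose that $\ell(u)=E(R\wedge u)^\xi$ is slowly varying and unbounded. Then
$$P(V>u)\sim\frac{\ell(u)}{\xi m\,u^\xi}.$$
Indeed, $t^\xi P(R>t)\le C(\ell(t)-\ell(t/2))=o(\ell(t))$. By (5) and Karamata's theorem, $E[G(R/u);R>\varepsilon u]=o(u^{-\xi}\ell(u))$ for each $\varepsilon>0$. On $\{R\le\varepsilon u\}$ use (6) and $E[R^\xi;R\le\varepsilon u]\sim\ell(u)$. Letting $\varepsilon\to0$ identifies $H$, and Theorem 2(b) applies.

For $A>0$ this contains [5, Theorem 1.1] and removes its mixed moment condition. It also covers laws such as $P(R=2^k)\propto2^{-k\xi}$, $k\ge1$, whose tails are not regularly varying.

**2. A tail lighter than Pareto.** Take the ruin recursion $f(v)=A(v+X)^+$, with $X$ independent of $A$, and assume (II). Suppose that $X\le1$, $P(X>0)>0$, and $P(X\le-v)=\beta/\log v$ for large $v$, where $\beta>0$. The equation $EA^{\xi(v)}\,P(X>-v)=1$ gives
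$$\xi(v)=\xi+\frac{\beta}{m\log v}+O\big((\log v)^{-2}\big).$$
By Theorem 2(a), for some $C'\in(0,\infty)$,
$$P(V>u)\sim C'u^{-\xi}(\log u)^{-\beta/m}.$$
Here $V$ is unbounded, (M) holds and $m<\infty$, yet the Kesten–Goldie constant is zero.

**3. (P) alone implies neither (M) nor (L).** Take $m=\infty$ and $B=0$. The function $\psi(x)=Ee^{(1-A^\xi)x}$ is convex on $[0,\infty)$, with $\psi(0)=1$, $\psi'(0+)=0$ and $\psi(\infty)=\infty$. So we may take $Q$ independent of $A$ with $P(Q\le u)=1/\psi(u^{-\xi})$ for $u>0$. Substitution shows that the solution satisfies $P(V\le u)=\exp(-u^{-\xi})$. Thus (P) holds and (L) fails. By Theorem 1(ii), (M) fails as well.
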